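\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\let\al=\alpha
\let\la=\lambda
\let\ep=\varepsilon
\let\pa=\partial
\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cS}{\mathcal S}

\begin{document}

\title[Magnetic islands without monotonicity]{Long time behavior of Alfv\'en waves without monotonicity: a criterion for the magnetic island and the optimal rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

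\begin{abstract}
We study the ideal MHD equations in a finite channel, linearized at a velocity $(u(y),0)$ and a magnetic field $(b(y),0)$ that satisfy Stern's condition $|u|\le|b|$. No monotonicity is assumed. We give a necessary and sufficient condition for the generation of a magnetic island. If $|u|\le\theta|b|$ with $\theta<1$ and $u\pm b$ have no flat piece, every Fourier mode of finite energy converges to an explicit island wherever $b\neq0$, whatever the zero set of $b$. For nondegenerate profiles the convergence has the optimal rate $t^{-1}$.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the ideal incompressible MHD system in $\Omega=\mathbb T\times[-1,1]$,
\[
\left\{\begin{array}{l}
\pa_tU+U\cdot\nabla U-H\cdot\nabla H+\nabla P=0,\\
\pa_tH+U\cdot\nabla H-H\cdot\nabla U=0,\\
\nabla\cdot U=\nabla\cdot H=0,\qquad U_2|_{y=\pm1}=H_2|_{y=\pm1}=0,
\end{array}\right.
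\]
near the steady state $U_s=(u(y),0)$, $H_s=(b(y),0)$. Write the perturbations as $V=(\pa_y\psi,-\pa_x\psi)$ and $B=(\pa_y\phi,-\pa_x\phi)$. We fix a wave number $\al\in\mathbb Z\setminus\{0\}$ and keep the letters $\psi,\phi$ for the coefficients of $e^{i\al x}$. With $\Delta_\al=\pa_y^2-\al^2$, the linearized equations are
\begin{equation}\label{lin}
\left\{\begin{array}{l}
\pa_t\Delta_\al\psi+i\al\big(u\Delta_\al\psi-u''\psi-b\Delta_\al\phi+b''\phi\big)=0,\\
\pa_t\phi+i\al(u\phi-b\psi)=0,\qquad \psi|_{y=\pm1}=\phi|_{y=\pm1}=0.
\end{array}\right.
\end{equation}
For $w=(\psi,\phi)$ this reads $\pa_tw=-i\al M_\al w$, where
\begin{equation}\label{M}
M_\al w=\big(u\psi-b\phi-2\Delta_\al^{-1}(u'\psi-b'\phi)',\ u\phi-b\psi\big)
\end{equation}
and $\Delta_\al^{-1}$ carries Dirichlet conditions. The physical energy of the mode is $\|w\|_\al^2=\|w'\|_{L^2}^2+\al^2\|w\|_{L^2}^2$. We write $w_0=(\psi_0,\phi_0)$ for the initial data.

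For a plasma at rest, Tataronis and Grossmann \cite{TG} predicted decay at the rate $t^{-1}$ by phase mixing. Ren and Zhao \cite{RZ} proved this for positive and strictly monotone $b$.

In a flowing plasma, Stern's condition $|u|\le|b|$ excludes growing modes \cite{St}. For linear profiles, Hirota, Tatsuno and Yoshida \cite{HTY} predicted that a zero of $b$ leaves behind a magnetic island. Zhai, Zhang and Zhao \cite{ZZZ} proved pointwise convergence to the island for data in $H^3\times H^4$, assuming
\begin{equation}\label{old}
u,b\in C^5,\qquad u(0)=b(0)=0,\qquad b'-|u'|\ge \mathrm{const}>0 .
\end{equation}
They left open both a necessary and sufficient condition for the island and the rate of convergence \cite[Remarks 1.6 and 1.7]{ZZZ}. Ren, Wei and Zhang \cite{RWZ} showed that the island is destroyed for linear profiles when the flow dominates. Liu, Masmoudi, Zhai and Zhao \cite{LMZZ} treated $b>|u|$ on the torus, with nondegenerate critical points of $u\pm b$. They obtained damping in $H^1_tL^2_y$ and a depletion effect, and left open the rate and the boundedness of the energy for nonconstant $u$. More recently, Li \cite{Li} found sharp rates for a constant field and a monotone flow with slowly varying shear on $\mathbb T\times\mathbb R$. Masmoudi and Zhao \cite{MZ} studied $u=0$, $b=y$ with dissipation, using the skew-adjointness of the ideal operator for that profile.

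Here we remove the monotonicity, allow any number of zeros of $b$, and address both questions of \cite{ZZZ}. Set
\[
W_\pm=u\pm b,\qquad \rho=b^2-u^2,\qquad \cO=\{y\in[-1,1]:\rho(y)>0\}.
\]
The following conditions will be used.
\begin{itemize}
\item[1.] Regularity, $(\mathbf R)$: $u,b\in C^3([-1,1])$.
\item[2.] Stern stability, $(\mathbf{SS})$: $|u|\le|b|$.
\item[3.] No flat piece, $(\mathbf{NF})$: neither $W_+$ nor $W_-$ is constant on an open interval in $\cO$.
\item[4.] Sub-Alfv\'enic flow, $(\mathbf{SA})$: $|u|\le\theta|b|$ for some $\theta<1$.
\item[5.] Nondegeneracy, $(\mathbf{ND})$: $u,b\in C^4$, the zeros of $b$ are simple, the critical points of $W_\pm$ are nondegenerate, and none of these points is $\pm1$.
\end{itemize}
The first two are assumed throughout the paper. Islands will be attached to the points of
\[
\cI=\{z\in(-1,1):\ b(z)=0,\ |u'(z)|<|b'(z)|\}.
\]
Each $z\in\cI$ is an endpoint of two components of $\cO$. On each of them, let $\Gamma_z$ be the solution of
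\begin{equation}\label{static}
(\rho\Gamma')'=\al^2\rho\Gamma
\end{equation}
such that $b\Gamma_z\to1$ at $z$, $\Gamma_z$ is bounded near the other endpoint, and $\Gamma_z$ vanishes at that endpoint if it is a wall lying in $\cO$. Lemma \ref{lem:island} gives existence and uniqueness. Put $\Gamma_z=0$ elsewhere, and define
\[
\Xi=\sum_{z\in\cI}\phi_0(z)\Gamma_z,\qquad w_\infty=(\psi_\infty,\phi_\infty)=(u\Xi,b\Xi).
\]
At each point at most two terms of the sum are nonzero.

\begin{theorem}\label{thm1}
Assume $(\mathbf R)$, $(\mathbf{SS})$, $(\mathbf{NF})$, and let $w_0\in H^1_0\times H^1_0$. Suppose that either $(\mathbf{SA})$ holds, or $\phi_0$ vanishes near the multiple zeros of $b$ (which is no condition if there are none). Then
\[
w(t)\to w_\infty\quad\text{locally uniformly in $\cO$, as }t\to+\infty .
\]
\end{theorem}

We say that the equilibrium \emph{generates an island} if, for some smooth data and some component $J$ of $\cO$, the function $\phi(t)$ converges locally uniformly in $J$ to a bounded function that is not identically zero.

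\begin{corollary}\label{cor}
Assume $(\mathbf R)$, $(\mathbf{SS})$, $(\mathbf{NF})$ and $b(\pm1)\ne0$. The equilibrium generates an island if and only if $b$ has a zero at which $|u'|<|b'|$.
\end{corollary}

\begin{theorem}\label{thm2}
Assume $(\mathbf R)$, $(\mathbf{SA})$, and that the zeros of $b$ are simple.

\noindent 1. There is $C$, independent of $t\in\mathbb R$ and of $\al$, such that for $w_0\in H^1_0\times H^1_0$,
\begin{equation}\label{energy}
C^{-1}\|w_0\|_\al\le\|w(t)\|_\al\le C\|w_0\|_\al .
\end{equation}
Under $(\mathbf{NF})$, $w(t)\to w_\infty$ uniformly on $[-1,1]$, where $w_\infty$ is extended by continuity.

\noindent 2. If $(\mathbf{ND})$ holds and $0\neq w_0\in(H^3\cap H^1_0)^2$, then for $t\ge0$,
\begin{equation}\label{rate}
\frac{\|M_\al w_0\|_{H^1}^2}{C_\al(1+t)\|w_0\|_{H^2}}\le\|w(t)-w_\infty\|_{L^2}\le2\|w(t)-w_\infty\|_{L^\infty}\le\frac{C_\al\|w_0\|_{H^3}}{1+t}.
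\end{equation}
Thus the rate is exactly $t^{-1}$ for every such solution that is not stationary.
\end{theorem}

\begin{remark}
Condition \eqref{old} implies $(\mathbf{SA})$, $(\mathbf{ND})$ and $\cI=\{0\}$. So Theorem \ref{thm2} contains the main theorem of \cite{ZZZ}, with $H^1$ data and uniform convergence, and adds the sharp rate. It also gives the rate and the energy bound asked for in \cite[Remarks 1.3 and 1.4]{LMZZ}, in the channel and for $C^4$ profiles. It applies as well to profiles with many zeros and critical points, such as $b=\sin ky$, $u=\theta b$ with $\sin2k\ne0$.
\end{remark}

\begin{remark}
The condition $0\in\sigma(M_\al)$, suggested as necessary in \cite{ZZZ}, is not sufficient. It holds whenever $b$ has an interior zero $z$, because the second component of $M_\al w$ vanishes at $z$. For $u=0$ and $b=y^3$ the field reverses and $\phi(t,0)\equiv\phi_0(0)$, yet $\phi(t,y)\to0$ for all $y\ne0$. In particular, uniform convergence can fail at a multiple zero.
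\end{remark}

\begin{remark}
Condition $(\mathbf{NF})$ cannot be dropped. If $W_+$ or $W_-$ equals a constant $c$ on an interval in $\cO$, then $c\neq0$, and $e^{-i\al ct}((u-c)\xi,b\xi)$ solves \eqref{lin} for every smooth $\xi$ supported there.
\end{remark}

\begin{remark}
Since $C$ in \eqref{energy} does not depend on $\al$, the modes can be summed. Under the hypotheses of Theorem \ref{thm2} and $(\mathbf{NF})$, the vertical components $(V_2,B_2)$ converge in $L^2(\Omega)$ for all data of finite energy.
\end{remark}

\begin{remark}
Three points are not settled here. If $b$ has a multiple zero and $(\mathbf{SA})$ fails, Corollary \ref{cor} applies, but we prove convergence only when $\phi_0$ vanishes near the multiple zeros. We do not track the dependence of $C_\al$ on $\al$. We do not treat profiles that violate Stern's condition in every Galilean frame.
\end{remark}

\section{Reduction of the problem and the Sturmian equation}

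We use the displacement formulation of Frieman and Rotenberg \cite{FR}, together with the classical linearization of a quadratic pencil. The displacement may have infinite energy, but its time derivative never does. This gives a self-adjoint problem for all data.

By conjugation we may take $\al\ge1$. Put $\tau=\al t$ and $D=i\pa_\tau$, so that $Dw=M_\al w$. From now on $w(\tau)$ denotes the solution in the new time, and
\[
\nabla f=(f',\al f),\qquad \dv(F_1,F_2)=F_1'-\al F_2,\qquad \{a,f\}=(af'-a'f,\ \al af).
\]
Then $\Delta_\al=\dv\nabla$, and \eqref{lin} becomes
\[
\Delta_\al D\psi=\dv\big(\{u,\psi\}-\{b,\phi\}\big),\qquad D\phi=u\phi-b\psi .
\]
Note also that $\dv(g,g'/\al)=0$ for every $g\in H^1$.

On $\{b\ne0\}$ define
\[
m=\frac ub,\qquad k=(1-m^2)b',\qquad \xi=\frac\phi b,\qquad \eta=m\phi-\psi,\qquad F=\rho\nabla\xi=(1-m^2)\{b,\phi\}.
\]
There we have
\begin{equation}\label{back}
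D\xi=\eta,\qquad \phi=b\xi,\qquad\psi=u\xi-\eta .
\end{equation}
On $\{b=0\}$ we set $m=0$, $\eta=-\psi$, and $F=u\nabla\eta=\sqrt\rho\,\nabla\eta=0$. Near a simple zero of $b$, the function $m$ has a $C^2$ extension, and we use that extension. A subscript $0$ denotes the value at $\tau=0$.

Let $\mathcal Y=H^1_0\times L^2((-1,1);\mathbb C^2)$, with squared norm $\|\nabla\eta\|_{L^2}^2+\|q\|_{L^2}^2$. Define
\[
L(\eta,q)=\big(\Delta_\al^{-1}\dv(2u\nabla\eta+\sqrt\rho\,q),\ \sqrt\rho\,\nabla\eta\big),\qquad \cS w=(D\eta,\sqrt\rho\,\nabla\eta).
\]

\begin{lemma}\label{lem:red}
The operator $L$ is bounded and self-adjoint on $\mathcal Y$. For $w_0\in H^1_0\times H^1_0$ we have
\begin{equation}\label{wave}
\Delta_\al D\eta=\dv(2u\nabla\eta+F),\qquad \cS w(\tau)=e^{-i\tau L}\cS w_0,
\end{equation}
and
\begin{equation}\label{Sbound}
\|\cS w\|\le C\big\||b||\nabla w|+(|u'|+|b'|)|\phi|\big\|_{L^2}.
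\end{equation}
\end{lemma}

\begin{proof}
The form of $L$ is $\int2u|\nabla\eta|^2+2\re\int\sqrt\rho\,q\cdot\nabla\bar\eta$, which is real and bounded.

On $\{b\ne0\}$ we have $|m|\le1$, $bm'=u'-mb'$ and $(um)'=2mu'-m^2b'$. Thus $um$ is Lipschitz on $[-1,1]$, so $u\eta\in H^1_0$ and $D\eta=u\eta-D\psi\in H^1_0$. Consequently
\[
\Delta_\al D\eta=\dv\big(\nabla(u\eta)-\{u,\psi\}+\{b,\phi\}\big).
\]
The field in parentheses vanishes a.e.\ on $\{b=0\}$. Elsewhere it equals $2u\nabla\eta+F$, by \eqref{back} and the identities $\{a,af\}=a^2\nabla f$ and $\nabla(uf)+\{u,f\}=2u\nabla f$. This proves the first equation in \eqref{wave}. Both $|b\nabla\eta|$ and $|F|$ are bounded by a constant times the integrand in \eqref{Sbound}, which proves that estimate. Finally $DF=\rho\nabla\eta$, so applying $D$ to the first equation gives $D\cS w=L\cS w$.
\end{proof}

The resolvent of $L$ leads to the Sturmian operator $\dv(\cH\nabla\cdot)$ of \cite{ZZZ}, where
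\[
\cH(y,c)=(W_+-c)(W_--c)=c^2-2uc-\rho .
\]
For $\im c=\ep>0$, Stern's condition gives
\begin{equation}\label{sign}
\im\frac{\cH}{c}=\ep\Big(1+\frac{\rho}{|c|^2}\Big)\ge\ep .
\end{equation}

\section{The homogeneous Sturmian equation at zero frequency}

\subsection{The steady solutions}
Let $J$ be a component of $\cO$. An endpoint of $J$ is called \emph{regular} if it is a wall lying in $\cO$, and \emph{singular} otherwise. At a singular endpoint $z$ we have $\rho\le C|y-z|$, so $1/\rho$ is not integrable.

Let $E_J$ be the Hilbert space of functions $f\in H^1_{loc}(J)$ that vanish at the regular endpoints and satisfy $\int_J\rho|\nabla f|^2<\infty$. For $y_0\in J$, let $G=G_{y_0}\in E_J$ represent evaluation at $y_0$. Put $\ell=\ell_{y_0}=(0,\sqrt\rho\,\nabla G)\in\mathcal Y$, extended by zero outside $J$. Then $\ell$ is continuous in $y_0$, it vanishes if $y_0=\pm1$, and
\begin{equation}\label{obs}
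\eta(\tau,y_0)=\langle e^{-i\tau L}\cS w_0,\ell\rangle .
\end{equation}

\begin{lemma}\label{lem:green}
Let $y_0\in J\cap(-1,1)$.

\noindent 1. We have $0\le G\le G(y_0)$, and $G$ solves \eqref{static} off $y_0$. It increases to the left of $y_0$ and decreases to the right. The flux $\rho G'$ is nondecreasing on each side, has modulus at most $1$, and tends to $0$ at singular endpoints.

\noindent 2. The vector $\ell$ is orthogonal to $\ker L$.

\noindent 3. Under $(\mathbf{SA})$, for $0<\la<1$ there is $\ell^\la\in\mathcal Y$ with $\la\|\ell^\la\|+\|\ell-L\ell^\la\|\le C\la^{1/2}$. The constant is locally uniform in $y_0\in J$.
\end{lemma}

\begin{proof}
1. The function $G/G(y_0)$ minimizes the norm among functions equal to $1$ at $y_0$. Truncation gives $0\le G\le G(y_0)$. Hence $(\rho G')'=\al^2\rho G\ge0$ off $y_0$, and $\rho G'$ jumps by $-1$ at $y_0$. At a singular endpoint the limit of $\rho G'$ is zero, because $\int(\rho G')^2/\rho<\infty$. At a regular endpoint its sign follows from $G\ge0$. The remaining claims follow.

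2. If $f\in E_J$ vanishes near the singular endpoints, extend it by zero. Then
\begin{equation}\label{range}
L\big(f,-2u\rho^{-1/2}\nabla f\big)=(0,\sqrt\rho\,\nabla f).
\end{equation}
Since $G$ is bounded and $\rho\le C|y-z|$, logarithmic cutoffs approximate $G$ in $E_J$ by such functions. So $\ell$ lies in the closure of the range of $L$.

3. Here $\rho\sim b^2$. We first show that $|bG'|\le C$. Where $|b|$ is not small, this follows from $|\rho G'|\le1$. If $|b(y)|$ is small, consider the interval of length $|b(y)|/C$ that starts at $y$ and points toward $y_0$. On it $\rho\sim\rho(y)$, so $|G'|\ge|G'(y)|/C$ by part 1. As $\int|G'|\le2G(y_0)$, the claim follows.

Fix for the rest of the paper a smooth $\chi$ with $0\le\chi\le1$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Use \eqref{range} with $f=(1-\chi(b/\la))G$. We have
\[
\la^2\|\nabla f\|_{L^2}^2+\int_J\rho|\nabla(G-f)|^2\le C\la\int|G'|+C\la^2+C\int_{|b|\le2\la}b'^2 .
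\]
The last integral is at most $5\la\int b'(\arctan(b/\la))'$, which is $O(\la)$ after an integration by parts.
\end{proof}

\begin{lemma}\label{lem:island}
For $z\in\cI$, the function $\Gamma_z$ exists and is unique. The quantity $\rho|\nabla\Gamma_z|^2$ is integrable outside any neighborhood of $z$. Moreover $\dv(\rho\nabla\Gamma_z)=0$ in $(-1,1)$, and
\begin{equation}\label{flux}
\rho\Gamma_z'=-k(z)+O(|y-z|^2)\quad\text{near }z .
\end{equation}
\end{lemma}

\begin{proof}
Take the component to the right of $z$; the other is treated in the same way. Continue $G_{y_0}|_{y>y_0}$ to the left as a solution $g$ of \eqref{static}. Both $g$ and $Q=-\rho g'$ are positive and increase as $y\downarrow z$. Since $\rho\sim(y-z)^2$, we get $g\le C+CQ/(y-z)$, and then $|Q'|\le C(1+Q)$. So $Q$ has a finite positive limit, and $bg\to Q(z+)/k(z)$. We set $\Gamma_z=k(z)g/Q(z+)$. Integrating \eqref{static} gives \eqref{flux}.

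A solution that is bounded near a singular endpoint has a flux with a limit there, and the limit is zero since $1/\rho$ is not integrable. Two such solutions have zero Wronskian, which gives uniqueness. It also shows that $\rho\Gamma_z'$ is continuous on $[-1,1]$. Hence $\dv(\rho\nabla\Gamma_z)=0$.
\end{proof}

\subsection{Removing the island from the data}
The results of this subsection show that $\cS w_0$ is in the range of $L$, or close to it.

\begin{proposition}\label{prop:simple}
Suppose that $\phi_0$ vanishes near the multiple zeros of $b$. Then $\cS w_0=Lv$ for some $v\in\mathcal Y$, and every such $v$ satisfies
\begin{equation}\label{pair}
\langle v,\ell_{y_0}\rangle=\xi_0(y_0)-\Xi(y_0),\qquad y_0\in\cO .
\end{equation}
One may take $v=(\eta_0,q)$ for any $q\in L^2$ such that $\sqrt\rho\,q=F_0-(g,g'/\al)$ with $g\in H^1$.
\end{proposition}

\begin{proof}
On the support of $\phi_0$, the zeros of $b$ are simple and finite in number. So $\eta_0\in H^1_0$, the sum defining $\Xi$ is finite, and the last assertion follows from \eqref{wave}.

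Let $q=\sqrt\rho\,\nabla(\xi_0-\Xi)$ on $\cO$ and $q=0$ elsewhere. By Lemma \ref{lem:island}, $q$ has the required form with $g=\rho\Xi'$. We check that $q\in L^2$. This is clear away from the finitely many zeros $z$ just mentioned. The components of $F_0$ are
\begin{equation}\label{F0}
(1-m^2)b\phi_0'-k\phi_0\qquad\text{and}\qquad\al(1-m^2)b\phi_0 .
\end{equation}
If $z\in\cI$, then $q\in L^2$ near $z$ by \eqref{flux} and Hardy's inequality for $\phi_0-\phi_0(z)$. In the other cases we use $|F_0|/\sqrt\rho=\sqrt{1-m^2}\,|\{b,\phi_0\}|/|b|$. If $z=\pm1$, Hardy's inequality applies to $\phi_0$. If $z$ is interior and $m(z)^2=1$, then $1-m^2\ge0$ has a minimum at $z$, so $1-m^2\le C|y-z|^2$. Thus $q\in L^2$ in all cases.

It follows that $\xi_0-\Xi\in E_J$ for each $J$, which gives \eqref{pair} for this $v$. Any other choice differs from it by an element of $\ker L$, which is orthogonal to $\ell$.
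\end{proof}

\begin{proposition}\label{prop:general}
Assume $(\mathbf{SA})$ and $w_0\in H^1_0\times H^1_0$. For small $\la>0$ there is $v^\la\in\mathcal Y$ with
\begin{equation}\label{gain}
\la\|v^\la\|+\|\cS w_0-Lv^\la\|\le C\la^{\frac12+\frac1{32}} .
\end{equation}
For each $y_0\in\cO$, the identity \eqref{pair} holds for $v^\la$ once $\la$ is small enough.
\end{proposition}

The gain over $\la^{1/2}$ comes from the next lemma.

\begin{lemma}\label{lem:sub}
For $g\in C^3([-1,1])$ and $\la,\sigma\in(0,1)$,
\[
\int_{|g'|\le\sigma}\frac{g'^2}{g^2+\la^2}\,dy\le\frac{C\sigma^{1/2}}{\la}.
\]
\end{lemma}

\begin{proof}
The left side is at most $\la^{-1}\int\chi(g'/\sigma)g'(\arctan(g/\la))'$. Integration by parts bounds this by $C\la^{-1}(\sigma+\int_{|g'|\le2\sigma}|g''|)$. A second integration by parts gives
\[
\int_{|g'|\le2\sigma}g''^2\le5\sigma\int g''\big(\arctan(g'/\sigma)\big)'\le C\sigma .
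\]
The Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:general}]
Let $\sigma=\la^{1/8}$, and split
\[
\phi_0=\phi_1+\phi_2,\qquad \phi_2=\chi(b/\la)\chi(b'/\sigma)\phi_0 .
\]
Suppose $|b|\le\sigma^2$ and $|b'|\le2\sigma$ at some point. Then $|u|\le|b|\le C\sigma^2$ on an adjacent interval of length $\sigma$, and Taylor's formula gives $|u'|\le C\sigma$ at that point. Lemma \ref{lem:sub}, applied to $b$ and to $u$, therefore gives
\begin{equation}\label{bad}
\int_{|b|\le\sigma^2,\ |b'|\le2\sigma}\frac{b'^2+u'^2}{b^2+\la^2}\,dy\le\frac{C\sigma^{1/2}}\la .
\end{equation}
From this and \eqref{Sbound},
\begin{equation}\label{pieces}
\|\nabla\phi_1\|_{L^2}^2\le C(\sigma^{-2}+\sigma^{1/2}\la^{-1}),\qquad \|\cS(0,\phi_2)\|^2\le C(\la^2\sigma^{-2}+\la\sigma^{1/2}).
\end{equation}

Proposition \ref{prop:simple} applies to the data $(\psi_0,\phi_1)$. We now choose $g$. Let $Z$ be the set of zeros of $b$ with $|b'|\ge\sigma/2$. Let $h=\kappa\sigma$, where $0<\kappa\le1$ and $\kappa\|b''\|_{L^\infty}\le1/8$. The intervals $|y-z|\le h$, $z\in Z$, are disjoint. On each of them
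\[
|b'|\sim|b'(z)|,\qquad |b|\sim|b'(z)||y-z|,\qquad |m'|+|k'|\le C/\sigma .
\]
The last bound follows by writing $m$ as the quotient of $u/(y-z)$ and $b/(y-z)$. Set
\[
g=-\sum_{z\in Z}k(z)\phi_1(z)\chi\big(2(y-z)/h\big),
\]
and let $v^\la=(m\phi_1-\psi_0,q)$ be the corresponding vector. We estimate $\Theta=|q|+|\nabla(m\phi_1)|$.

For $|y-z|\le h/2$, formula \eqref{F0} gives
\[
\Theta\le C\Big(|\nabla\phi_1|+\frac{|\phi_1-\phi_1(z)|}{|y-z|}+\sigma^{-2}\Big),
\]
and Hardy's inequality controls the middle term. Outside these intervals,
\[
\Theta\le C\Big(|\nabla\phi_1|+\sigma^{-3}+\frac{|u'|+|b'|}{|b|}|\phi_1|\Big).
\]
Let $y$ be such a point with $|b'(y)|\ge\sigma$. Then $|b'|\ge\sigma/2$ and $b\ne0$ at distance less than $h/2$ from $y$. Move from $y$ in the direction in which $|b|$ decreases. Either $|b(y)|\ge\sigma h/4$, or we reach a wall at which $b\neq0$. In both cases $|b(y)|\ge\sigma^2/C$. So the last term in the bound for $\Theta$ is $O(\sigma^{-2})$, except where $|b|\le\sigma^2$ and $|b'|<\sigma$. On that set $\phi_1\ne0$ forces $|b|\ge\la$, and \eqref{bad} applies. Altogether
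\[
\|v^\la\|^2\le C(\sigma^{-6}+\sigma^{1/2}\la^{-1}).
\]
Since $\cS w_0-Lv^\la=\cS(0,\phi_2)$, this and \eqref{pieces} prove \eqref{gain}.

The right side of \eqref{pair} involves only the values of $\phi_0$ at $y_0$ and at two or fewer points of $\cI$. For small $\la$, the function $\phi_2$ vanishes at these points.
\end{proof}

\section{The inhomogeneous Sturmian equation}

\subsection{A point source and absolute continuity}

\begin{proposition}\label{prop:ac}
Under $(\mathbf{NF})$, the spectral measure of $\ell_{y_0}$ for $L$ is absolutely continuous for every $y_0\in\cO$.
\end{proposition}

We may assume $|y_0|<1$. We have $L\ell=(g,0)$, where $g\in H^1_0$ represents evaluation at $y_0$. The first component $N$ of $(c-L)^{-1}L\ell$ solves
\begin{equation}\label{point}
-\dv\big(c^{-1}\cH\nabla N\big)=\delta_{y_0},\qquad N(\pm1)=0,
\end{equation}
and $\langle(c-L)^{-1}L\ell,L\ell\rangle=N(y_0,c)$.

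\begin{lemma}\label{lem:lap}
If $c_0\in\mathbb R\setminus\{0\}$ and $\cH(y_0,c_0)\ne0$, then $N(y_0,c_0+i\ep)$ stays bounded as $\ep\downarrow0$.
\end{lemma}

\begin{proof}
Suppose that $|N(y_0,c)|\to\infty$ along a sequence $\ep\to0$. Let $K=\pm\cH/c$ and let $K_0$ be its value at $\ep=0$, with the sign chosen so that $K_0(y_0)>0$. Then $|K-K_0|\le C_0\ep$. Put $X=N/N(y_0)$ and $Q=KX'$. The jump of $Q$ at $y_0$ tends to zero, and
\[
\int_{y_0}^1K|\nabla X|^2=-Q(y_0+),\qquad\int_{-1}^{y_0}K|\nabla X|^2=Q(y_0-).
\]
By \eqref{sign}, the imaginary parts of these integrals have the same sign. Hence
\begin{equation}\label{absorb}
\im Q(y_0\pm)\to0,\qquad \ep\int|X'|^2\to0 .
\end{equation}

After reflecting $y$ and passing to a subsequence, we may assume $\liminf\re Q(y_0+)\ge0$. We may also assume that $(X,Q)(y_0+)/(1+|Q(y_0+)|)$ converges. The limit is a nonzero vector with nonnegative entries. Fix $y_1\in(y_0,1)$ with $K_0>0$ on $[y_0,y_1]$. The solution of the limiting equation with these Cauchy data has $X>0$ and $Q>0$ at $y_1$. So, for small $\ep$,
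\[
|Q(y_1)|\ge C^{-1},\qquad (Q\bar X)(y_1)\in\Sigma:=\{\zeta\ne0:|\arg\zeta|<\pi/4\}.
\]

Let $[y_1,y_\ep]\subset[y_1,1]$ be the largest interval on which $K_0\ge2C_0\ep$. There $K\in\Sigma$. We have
\[
(Q\bar X)'=K|\nabla X|^2,\qquad (|Q|^2)'=2\al^2\re\big(K\,\overline{Q\bar X}\big).
\]
Thus $Q\bar X$ stays in $\Sigma$ and $|Q|$ increases on $[y_1,y_\ep]$. In particular $X(y_\ep)\neq0$, so $y_\ep<1$ and $K_0(y_\ep)=2C_0\ep$. Since $K_0$ is Lipschitz, $|K|\le C\ep$ on $[y_\ep-\ep,y_\ep]\subset[y_1,y_\ep]$. Therefore $\ep\int|Q/K|^2\ge C^{-1}$, which contradicts \eqref{absorb}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ac}]
By de la Vall\'ee Poussin's theorem, the singular part of a finite positive measure is carried by the points at which the modulus of its Cauchy transform tends to infinity along the vertical \cite[Chapter 3]{Te}. By Lemma \ref{lem:lap}, the singular part of the spectral measure of $L\ell$ is carried by $\{0,W_+(y_0),W_-(y_0)\}$. Since $\ell\perp\ker L$, it remains to show that $L\ell$ is orthogonal to every eigenvector $(f,q)$ with eigenvalue $c_0\ne0$. That is, we must show $f(y_0)=0$.

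Put $\cH_0=\cH(\cdot,c_0)$. Then $\dv(\cH_0\nabla f)=0$, so $\cH_0f'$ is Lipschitz. It vanishes at every zero of $\cH_0$ that bounds a component of $\{\cH_0\ne0\}$, because $f'\in L^2$ while $1/\cH_0\notin L^2$ there. Hence $\int\cH_0|\nabla f|^2=0$ on each component, and $f=0$ on $\{\cH_0\ne0\}$. By $(\mathbf{NF})$, the point $y_0$ is in the closure of this set.
\end{proof}

\subsection{A regular source: local estimates}
In the rest of this section we assume $(\mathbf{SA})$, $(\mathbf{ND})$ and $\|w_0\|_{H^3}\le1$. Constants may depend on $\al$. Now let
\[
N(y,c)=-i\int_0^\infty e^{ic\tau}\eta(\tau,y)\,d\tau,\qquad\im c>0 .
\]
The integral converges in $H^1_0$ by \eqref{energy}, whose proof in Section \ref{sec:proof} does not use this subsection or the next. By \eqref{wave},
\begin{equation}\label{sturm}
\dv(\cH\nabla N)=\dv(F_0+c\nabla\eta_0)=f',\qquad N(\pm1)=0 .
\end{equation}
Here $m\in C^3$, so $f=f_0+cf_1$ with $f_0,f_1$ bounded in $H^2\subset C^{1,1/2}$.

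Fix $c_0\in\mathbb R$ and write
\[
\ep=\im c,\qquad d=|c-c_0|,\qquad r=\min\{d,\ |c-W_+(y)|,\ |c-W_-(y)|\}\ge\ep .
\]
For $A$ holomorphic in $c$ and $\gamma\in\{d,r\}$, put
\[
[A]_\gamma=\gamma|\pa_cA|+\ep^{1/2}\gamma^{3/2}|\pa_c^2A| .
\]
We will use repeatedly that
\[
[AB]_\gamma\le|A|[B]_\gamma+|B|[A]_\gamma+2[A]_\gamma[B]_\gamma,\qquad [A]_r\le\frac rd[A]_d .
\]

\begin{proposition}\label{prop:res}
For each $c_0\in\mathbb R$ there are $d_0>0$ and $C$ such that, for $d\le d_0$, $\ep>0$ and $y\in[-1,1]$,
\[
[N]_r\le C,\qquad\text{and, if }c_0=0,\qquad |b|\,[N]_r\le Cd .
\]
\end{proposition}

Let $\cH_0=\cH(\cdot,c_0)$. If $\cH_0$ has no zero, the Lax--Milgram lemma shows that $N$ is holomorphic near $c_0$, and the proposition follows. Otherwise $\cH_0$ has finitely many zeros $z$. We attach to each its order $n$ and a length $\delta$:
\begin{itemize}
\item[(S)] $c_0\ne0$ and $z$ is simple, possibly a wall: $n=1$, $\delta=d$;
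\item[(C)] $c_0\neq0$ and $z$ is a critical point of $W$: $n=2$, $\delta=d^{1/2}$;
\item[(Z)] $c_0=0$ and $b(z)=0$: $n=2$, $\delta=d$.
\end{itemize}
When $c_0\ne0$, exactly one of $W_\pm$ equals $c_0$ at $z$, and $W$ denotes that one.

Choose one point $a$ in each component of $\{\cH_0\ne0\}$, taking the wall if the component contains one. These points and the zeros cut $[-1,1]$ into \emph{cells}, each with one endpoint $a$ and one endpoint $z$. On a cell put
\[
s=|y-z|+\delta,\qquad l_1=1+\log(d/r),\qquad l_2=\log(4/s).
\]
In all three cases,
\begin{equation}\label{Hb}
|\cH|\le Cs^n\frac rd,\qquad|\cH-\cH_0|+d|\pa_c\cH|+d^2|\pa_c^2\cH|\le C\delta s^{n-1}.
\end{equation}
Fix a large $R$. We call $|y-z|\le R\delta$ the \emph{inner part} of the cell, and the rest the \emph{outer part}. In the outer part $|\cH|\sim s^n$ and $r=d$. With $f_z=f-f(z)$, define
\[
\Lambda=\int_a^y\frac{dy'}{\cH},\qquad\Lambda_f=\int_a^y\frac{f_z}{\cH}\,dy' .
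\]

\begin{lemma}\label{lem:cauchy}
We have $|\Lambda|\le Cl_1l_2$ if $n=1$, and $|\Lambda|\le Cl_1/s$ if $n=2$. In all cases,
\[
|\Lambda_f|\le Cl_1l_2,\qquad[\Lambda]_r\le C\delta s^{-n},\qquad[\Lambda_f]_r\le C\delta/s .
\]
The inner part contributes $O(\delta^{1-n}l_1)$ to $\Lambda$ and $O(l_1)$ to $\Lambda_f$. The mean of $l_1^2(d/r)^{1/2}$ over the inner part is bounded.
\end{lemma}

\begin{proof}
In the outer part, \eqref{Hb} gives $d^j|\pa_c^j\cH^{-1}|\le C\delta s^{-n-1}$ for $j=1,2$. Also $|f_z|\le Cs^{n-1}$. Integration gives the stated bounds for the outer contributions. The dependence of $f$ on $c$ adds a term $O(rl_1l_2)=O(\delta/s)$ to $[\Lambda_f]_r$.

In the inner part, freeze $d$ and set $y=z+\delta\tilde y$ and $c=c_0+d\tilde c$, so that $|\tilde c|=1$. Put $\tilde W=(W-c_0)/d$, where $W$ is either of $W_\pm$ in case (Z). The function $\delta^{1-n}f_z$ is bounded in $C^{1,1/2}$ as a function of $\tilde y$. The function $\delta^{-n}\cH$ is bounded below, except on at most two intervals where $|\tilde W-\tilde c|\le1/2$. On such an interval $|\tilde W|\ge1/2$, so $|\tilde W'|\ge C^{-1}$. Also $\delta^{-n}\cH/(\tilde W-\tilde c)$ is bounded below there; in case (Z) this holds because $W_+W_-\le0$. The assertion about the mean follows.

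With $x=\tilde W$ as variable, it remains to estimate
\[
\int_{x_0}^{x_1}\frac{A(x,\tilde c)}{x-\tilde c}\,dx,\qquad |x_0-\tilde c|,\ |x_1-\tilde c|\ge\frac r{Cd},
\]
where $A$ and its $\tilde c$ derivatives are bounded in $C^{1,1/2}_x$. Let $x_*$ be the point of the interval nearest to $\tilde c$. Subtracting the value of the numerator at $x_*$ shows that such an integral is $O(l_1)$, even if the numerator is only $C^{1/2}$. Integration by parts gives
\[
\int_{x_0}^{x_1}\frac{A\,dx}{(x-\tilde c)^2}=-\frac{A}{x-\tilde c}\Big|_{x_0}^{x_1}+\int_{x_0}^{x_1}\frac{\pa_xA}{x-\tilde c}\,dx .
\]
So the first $\tilde c$ derivative is $O(d/r)$. Differentiate once more and subtract $\pa_xA(x_*)$. Since $\int|x-\tilde c|^{-3/2}dx\le C(d/\ep)^{1/2}$, the second derivative is $O((d/r)^2+(d/\ep)^{1/2})$. In terms of $c$, the seminorm $[\,\cdot\,]_r$ of the integral is therefore bounded. Undoing the scaling proves the lemma.
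\end{proof}

On each cell we write the solution of \eqref{sturm} as
\begin{equation}\label{ansatz}
Q=\cH N'-f_z,\qquad N=X+\Lambda Q+\Lambda_f .
\end{equation}
The equation becomes
\begin{equation}\label{ode}
Q'=\al^2\cH(X+\Lambda Q+\Lambda_f),\qquad X'=-\al^2\cH\Lambda(X+\Lambda Q+\Lambda_f).
\end{equation}

\begin{lemma}\label{lem:ode}
Let $(X,Q)$ solve \eqref{ode} or its homogeneous version, with bounded data at $a$ that do not depend on $c$. Then $(X,Q)$ is uniformly bounded and Lipschitz in $y$, and
\[
[X]_d\le C\delta l_2,\qquad [Q]_d+\int_{\mathrm{cell}}[Q']_d\,dy\le C\delta .
\]
It converges uniformly as $c\to c_0$ in the upper half-plane.
\end{lemma}

\begin{proof}
Up to constants, the coefficients are $A=\cH\Lambda^i\Lambda_f^j$ with $i+j\le2$ and $j\le1$. Let $\beta=1$ for $A=\cH\Lambda^2$ with $n=2$, and let $\beta=sl_2^2$ in all other cases. By \eqref{Hb} and Lemma \ref{lem:cauchy},
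\[
|A|\le C\beta\,\frac rd\,l_1^2\le C,\qquad[A]_d\le C\beta\,\frac\delta s\,l_1^2\Big(\frac dr\Big)^{1/2}.
\]
In the second bound, the factor $r/d$ in $|\cH|$ compensates for one power of $d/r$. Thus the integral of $[A]_d$ between $a$ and $y$ is $O(\delta l_2)$ in the first case and $O(\delta)$ in the others.

Gronwall's inequality gives the Lipschitz bound. Next apply $[\,\cdot\,]_d$ to the integral form of \eqref{ode}. As $l_2$ increases from $a$ to $z$, Gronwall's inequality gives $[X]_d+[Q]_d\le C\delta l_2$. The coefficient $\cH\Lambda^2$ does not occur in the equation for $Q$, and $l_2$ has a bounded integral. Inserting the last bound in that equation gives $\int[Q']_d\le C\delta$. Finally $|\pa_c(X,Q)|\le Cd^{-1/2}\log(1/d)$, which is integrable at $d=0$. This gives the convergence.
\end{proof}

\subsection{Determination of the coefficients}
Let $\mathbf x$ be the vector of all Cauchy data $(N,\cH N')(a)$. It determines $(X,Q)$ on every cell, and it satisfies a square linear system that we now describe.

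If $a$ is a wall, the equation is $N(a)=0$. At an interior zero $z$, let $a_-<z<a_+$ be the other endpoints of the adjacent cells, and put
\[
T=\int_{a_-}^{a_+}\frac{dy}\cH,\qquad T_f=\int_{a_-}^{a_+}\frac{f_z}\cH\,dy .
\]
Continuity of $\cH N'$ and of $N$ gives $Q(z+)=Q(z-)$ and
\begin{align}
X(z+)-X(z-)&=TQ(z)+T_f&&\text{if }n=1,\label{j1}\\
Q(z)&=T^{-1}\big(X(z+)-X(z-)-T_f\big)&&\text{if }n=2.\label{j2}
\end{align}
At a zero on a wall, the boundary condition is
\begin{equation}\label{j3}
Q(z)=-\Lambda(z)^{-1}\big(X(z)+\Lambda_f(z)\big).
\end{equation}

\begin{lemma}\label{lem:T}
The following bounds hold for small $d$.

\noindent 1. In \eqref{j1}, $|T|+|T_f|\le C$ and $[T]_d+[T_f]_d\le Cd$. As $c\to c_0$, $T$ has a limit $T^0$ with $c_0\im T^0<0$.

\noindent 2. In \eqref{j2}, $|T^{-1}|+[T^{-1}]_d\le C\delta$ and $|T_f|+[T_f]_d\le C$.

\noindent 3. In \eqref{j3}, $|\Lambda(z)^{-1}|+[\Lambda(z)^{-1}]_d\le C/\log(1/d)$ and $|\Lambda_f(z)|+[\Lambda_f(z)]_d\le C$.
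\end{lemma}

\begin{proof}
1. Use the integration by parts in Lemma \ref{lem:cauchy} across $z$, without rescaling. It shows that $T$, $T_f$ and their first derivatives are bounded, and that their second derivatives are $O(\ep^{-1/2})$. The Plemelj formula gives $|\im T^0|=\pi/|\cH_0'(z)|$, and \eqref{sign} gives the sign.

2. At $y=z$ we have $r=d$. So Lemma \ref{lem:cauchy} gives $[T]_d\le C/\delta$ and $[T_f]_d\le C$. The inner parts contribute $O(1)$ to $T_f$. In the outer parts,
\[
\frac{f_z}\cH=\frac{2f'(z)}{\cH_0''(z)(y-z)}+O\big(|y-z|^{-1/2}+\delta|y-z|^{-2}\big).
\]
The first term is odd about $z$, so $|T_f|\le C$.

It remains to prove $|T|\ge1/(C\delta)$. By \eqref{sign},
\[
|T|\ge\ep|c|\int_{a_-}^{a_+}|\cH|^{-2}dy .
\]
In case (Z), $|\cH|\le C\ep d$ on an interval of length $\ep$ around the point near $z$ where $W_+=\re c$. This gives the bound. In case (C), say $W$ has a minimum at $z$. If $\re c-c_0\ge-\ep$, then $|\cH|\le C\ep$ on an interval of length $\ep/\delta$, which again gives the bound. If not, then $|\arg(W-c)|\le\pi/4$ on both cells, while the other factor of $\cH$ has nearly constant argument. Then $|T|\ge C^{-1}\int|\cH|^{-1}\ge1/(C\delta)$.

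3. By \eqref{Hb} and Lemma \ref{lem:cauchy}, $\Lambda(z)$ differs by $O(1)$ from the integral of $1/\cH_0$ over the outer part. That integral has size $\log(1/d)$. In the outer part $f_z/\cH$ is bounded. The rest follows from Lemma \ref{lem:cauchy}.
\end{proof}

Write the system as $\mathbf A(c)\mathbf x=\mathbf b(c)$. Put
\[
\varpi=1/\log(1/d)\ \text{ if }c_0\ne0,\qquad\varpi=d\ \text{ if }c_0=0 .
\]
By Lemmas \ref{lem:ode} and \ref{lem:T}, $\mathbf A$ and $\mathbf b$ are bounded, $\mathbf A$ has a limit $\mathbf A^0$ as $c\to c_0$, and
\begin{equation}\label{Ab}
[\mathbf A]_d+[\mathbf b]_d\le C\varpi .
\end{equation}
For $c_0=0$ we have used that $X(z\pm)$ enters only through \eqref{j2}, where it is multiplied by $T^{-1}$.

The next lemma uses the sign of the absorption, as in the limiting absorption argument of \cite{LMZZ}.

\begin{lemma}\label{lem:inv}
The matrix $\mathbf A^0$ is invertible.
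\end{lemma}

\begin{proof}
A null vector gives a solution $N=X+\Lambda^0Q$ of $\dv(\cH_0\nabla N)=0$ on $\{\cH_0\neq0\}$, where $Q=\cH_0N'$ and $\Lambda^0=\int_a^y\cH_0^{-1}$ is real. The functions $X$ and $Q$ are Lipschitz on each cell, and $Q$ is continuous. We have $N=0$ at walls where $\cH_0\ne0$. By \eqref{j2} and \eqref{j3}, $Q=0$ at double zeros and at zeros on the walls.

The quantity $\im(N\bar Q)=\im(X\bar Q)$ is constant on each component of $\{\cH_0\ne0\}$. It vanishes at the walls and on both sides of each double zero. By \eqref{j1}, it jumps by $|Q(z)|^2\im T^0$ at each simple interior zero. These jumps all have one sign and add up to zero. So $Q$ vanishes at every zero.

Since $|\Lambda^0|\le C/|y-z|$, it follows that $N\bar Q\to0$ at every zero. Hence $\int\cH_0|\nabla N|^2=0$ on each component, and $N=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:res}]
By \eqref{Ab} and Lemma \ref{lem:inv}, $|\mathbf x|\le C$ and $[\mathbf x]_d\le C\varpi$ for small $d$. Lemma \ref{lem:ode} then gives, on each cell,
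\[
|X|+|Q|+|Q'|\le C,\qquad[X]_d\le C(\varpi+\delta l_2),\qquad[Q]_d\le C\varpi .
\]
It also bounds the integral of $[Q']_d$ between $z$ and $y$ by $Cs$. If $n=2$, then \eqref{j2} gives $|Q(z)|+[Q(z)]_d\le C\delta$, and therefore
\begin{equation}\label{depl}
|Q|+[Q]_d\le Cs .
\end{equation}
At a critical point, this smallness of the flux reflects the depletion effect of \cite{LMZZ,WZZ}. By \eqref{ansatz},
\[
[N]_r\le[X]_d+[\Lambda]_r\big(|Q|+2[Q]_d\big)+\frac rd|\Lambda|[Q]_d+[\Lambda_f]_r .
\]
We now use Lemma \ref{lem:cauchy} and $rl_1\le d$. In case (S) every term is bounded, because $l_2\varpi\le C$. In case (C) every term is bounded by \eqref{depl}. In case (Z) we have $\varpi=\delta=d$. We use \eqref{depl} in the second term and $[Q]_d\le Cd$ in the third, and obtain $[N]_r\le Cd/s$. Since $|b|\le Cs$ in this case, the proof is complete.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

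\begin{proof}[Proof of Theorem \ref{thm1}]
For $y_0\in\cO$, define the complex measure $\nu(E)=\langle\mathbf 1_E(L)\cS w_0,\ell\rangle$. It is absolutely continuous by Proposition \ref{prop:ac}. By \eqref{obs} and \eqref{back},
\begin{equation}\label{rep}
\eta(\tau,y_0)=\int e^{-ic\tau}d\nu(c),\qquad\xi(\tau,y_0)=\xi_0(y_0)+\int\frac{e^{-ic\tau}-1}c\,d\nu(c).
\end{equation}
We claim that $c^{-1}\nu$ is a finite measure, that it is continuous in $y_0$ in total variation, and that
\begin{equation}\label{mass}
\int c^{-1}d\nu=\xi_0(y_0)-\Xi(y_0).
\end{equation}

If $\phi_0$ vanishes near the multiple zeros, then $c^{-1}\nu$ is the measure $\langle\mathbf 1_E(L)v,\ell\rangle$, with $v$ from Proposition \ref{prop:simple}. The claim follows from \eqref{pair}.

Now assume $(\mathbf{SA})$. By \eqref{gain} and Lemma \ref{lem:green},
\[
|\nu|([-\la,\la])\le\|\mathbf 1_{[-\la,\la]}(L)\cS w_0\|\,\|\mathbf 1_{[-\la,\la]}(L)\ell\|\le C\la^{1+\frac1{32}},
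\]
locally uniformly in $y_0$. Summing over dyadic $\la$ gives the finiteness. It also gives the continuity, since $\ell$ is continuous in $y_0$. Lemma \ref{lem:green} shows that $\|(L+i\la)^{-1}\ell\|\le C\la^{-1/2}$. Hence
\[
\int\frac{d\nu}{c-i\la}=\langle v^\la,\ell\rangle+\big\langle i\la v^\la+\cS w_0-Lv^\la,(L+i\la)^{-1}\ell\big\rangle=\xi_0(y_0)-\Xi(y_0)+O(\la^{1/32}).
\]
Letting $\la\to0$ proves \eqref{mass}.

The Riemann--Lebesgue lemma holds uniformly on compact subsets of $L^1$. Applied to \eqref{rep}, it gives $\eta\to0$ and $\xi\to\Xi$ locally uniformly in $\cO$. The theorem follows from \eqref{back}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
If $z\in\cI$, take smooth data supported near $z$ with $\phi_0(z)=1$. Theorem \ref{thm1} gives the bounded nonzero limit $b\Gamma_z$.

Conversely, let $\cI$ be empty, and suppose that $\phi$ converges locally uniformly in $J$ to a bounded function $b\xi_*$. Passing to the limit in the time translates of \eqref{wave}, we see that $\xi_*$ solves \eqref{static}. It vanishes at the regular endpoints. The flux $Q=\rho\xi_*'$ satisfies $|Q'|\le C|b|$, so it has a limit at each singular endpoint $z$.

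We show that this limit is zero. If it is not, then $|\xi_*(y)|\ge C^{-1}I(y)-C$ near $z$, where $I(y)$ is the integral of $1/\rho$ between $y$ and a fixed point of $J$. It suffices to check that $|b|I\to\infty$ at $z$. This is clear if $b(z)\ne0$. If $b(z)=0\ne b'(z)$, then $|u'(z)|=|b'(z)|$ because $\cI$ is empty. So $\rho=O(|y-z|^3)$, and the claim follows. Finally let $b(z)=b'(z)=0$ and fix $\sigma>0$. For $y$ close to $z$, we have $|b|\le2|b(y)|$ on the interval of length $|b(y)|/\sigma$ that starts at $y$ and points away from $z$. Thus $|b(y)|I(y)\ge1/(4\sigma)$, and $\sigma$ is arbitrary.

Hence $|Q(y)|\le C|y-z|\max|b|$, the maximum being taken between $z$ and $y$. Let $y\to z$ through points where $|b(y)|$ is at least half of this maximum. Then $Q\bar\xi_*\to0$. Integration by parts gives $\int_J\rho|\nabla\xi_*|^2=0$, so $\xi_*=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
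\textbf{Proof of 1.} In this part constants do not depend on $\al$. The function $b$ has finitely many zeros $z$, and $m\in C^2$. For a small fixed $h$, use Proposition \ref{prop:simple} with
\[
g=-\sum_zk(z)\phi_0(z)\chi\big(\al(y-z)/h\big).
\]
For $|y-z|\le h/\al$, formula \eqref{F0} gives
\[
|q|\le C\Big(|\nabla\phi_0|+\frac{|\phi_0-\phi_0(z)|}{|y-z|}+|\phi_0(z)|\Big).
\]
Elsewhere $|b|\ge1/(C\al)$, so $|q|\le C(|\nabla\phi_0|+\al|g|+|g'|)$. Hardy's inequality and $\al|\phi_0(z)|^2\le C\|\nabla\phi_0\|_{L^2}^2$ show that $v=(\eta_0,q)$ satisfies $\|v\|\le C\|w_0\|_\al$.

Let $\zeta=-i\int_0^\tau\eta\in H^1_0$, so that $\phi=\phi_0+b\zeta$. Since $De^{-i\tau L}v=\cS w(\tau)$,
\[
e^{-i\tau L}v=(\eta,\ q+\sqrt\rho\,\nabla\zeta).
\]
Hence $\|\nabla\eta\|_{L^2}+\|b\nabla\zeta\|_{L^2}\le C\|w_0\|_\al$. We also have $b^2+b'^2\ge C^{-1}$ and
\[
\int(b'^2+bb'')|\zeta|^2=-2\re\int bb'\bar\zeta\zeta' .
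\]
These give $\|\zeta\|_{L^2}\le C\|b\nabla\zeta\|_{L^2}$. Thus $\phi=\phi_0+b\zeta$ and $\psi=m\phi-\eta$ satisfy the upper bound in \eqref{energy}. The lower bound follows by running the equation backward.

By \eqref{energy}, the family $w(\tau)$ is equicontinuous. Under $(\mathbf{NF})$ it converges on the dense set $\cO$, and so it converges uniformly.

\medskip
\noindent\textbf{Proof of 2: the upper bound.} Let $\|w_0\|_{H^3}\le1$. Since $(\mathbf{ND})$ implies $(\mathbf{NF})$, part 1 applies. The transform of $\phi-\phi_\infty$, defined in the same way as $N$, is
\[
Y=\frac{bN-(\phi_\infty-\phi_0)}c .
\]
By part 1, $bN(i\la)\to\phi_\infty-\phi_0$ as $\la\downarrow0$. Fourier inversion on the line $\im c=\ep=1/\tau$ gives
\begin{equation}\label{inv}
\tau^2\big(|\eta|+|\phi-\phi_\infty|\big)(\tau,y)\le C\int_{\im c=\ep}\big(|\pa_c^2N|+|\pa_c^2Y|\big)\,|dc| .
\end{equation}
We show that the right side is $O(1/\ep)$ for small $\ep$, uniformly in $y$.

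For large $|c|$ the integrand is $O(|c|^{-3})$, since $M_\al$ is bounded on $H^1_0\times H^1_0$. The rest of the line is covered by finitely many of the half-discs of Proposition \ref{prop:res}. We take one of them centered at $0$, and the others at a positive distance from $0$. In each of them,
\[
|\pa_cN|+|\pa_c^2N|\le C\ep^{-1/2}r^{-3/2},
\]
and the integral of $\ep^{-1/2}r^{-3/2}$ along the line is $O(1/\ep)$. Also $|N|\le C/\ep$ by \eqref{energy}. This settles $N$, and it settles $Y$ away from $c=0$.

For $c_0=0$ we have $|b\pa_cN|\le Cd/r$ and $|b\pa_c^2N|\le Cd\,\ep^{-1/2}r^{-3/2}$. Integrate the first bound along the imaginary axis from $0$ to $id$, where $r$ equals the distance to $0$. Then integrate it along the circular arc from $id$ to $c$, using $r\ge\im c$. This gives
\[
|bN-(\phi_\infty-\phi_0)|\le Cd\big(1+\log(d/\ep)\big)\le Cd(d/\ep)^{1/2}.
\]
Therefore
\[
|\pa_c^2Y|\le C\big(\ep^{-1/2}r^{-3/2}+d^{-1}r^{-1}+\ep^{-1/2}d^{-3/2}\big)\le C\ep^{-1/2}r^{-3/2}.
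\]
So the right side of \eqref{inv} is $O(\tau)$. Since $\psi-\psi_\infty=m(\phi-\phi_\infty)-\eta$, the upper bound in \eqref{rate} follows for large $\tau$. For bounded $\tau$ it follows from \eqref{energy}.

\medskip
\noindent\textbf{Proof of 2: the lower bound.} By \eqref{M}, the operator $M_\al$ is bounded on $L^2\times L^2$ and on $(H^2\cap H^1_0)^2$. In particular the limit $w_\infty$ is stationary, so $M_\al w_\infty=0$. By \eqref{lin},
\[
\|(D-W_\mp)\Delta_\al(\psi\pm\phi)\|_{L^2}\le C\|w\|_{H^1}.
\]
Together with \eqref{energy}, this gives $\|w(\tau)\|_{H^2}\le C(1+\tau)\|w_0\|_{H^2}$. Now apply \eqref{energy} to the solution $M_\al w$ and interpolate:
\begin{align*}
\|M_\al w_0\|_{H^1}^2&\le C\|M_\al w(\tau)\|_{H^1}^2\le C\|M_\al(w(\tau)-w_\infty)\|_{L^2}\|M_\al w(\tau)\|_{H^2}\\
&\le C(1+\tau)\|w_0\|_{H^2}\|w(\tau)-w_\infty\|_{L^2}.
\end{align*}
This is the lower bound in \eqref{rate}.
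\end{proof}

\end{document}
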